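\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{uthm}{Theorem}
\numberwithin{equation}{section}
\newcommand{\GT}{\mathrm{G_T}}
\newcommand{\V}{\mathbb V}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Grass}{\mathrm{Grass}}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\Fl}{\mathrm{Fl}}

\title{The closures of the cells of $\GT$: a Schubert calculus for ideals in two degrees, and Mirkovi\'c--Vilonen cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\GT$ be the variety of graded ideals of $\CC[x,y]$ with Hilbert function $T$, and let $\V(E)$ be its cell of ideals with initial ideal $E$. Iarrobino and Yam\'eogo asked for the ring $H^*(\GT)$ in the basis formed by the closures of the cells. We answer this for every $T=(1,2,\ldots,j-1,t_{j-1},t_j,0)$. An ideal then determines a vector bundle $N$ on $\PP^1$, and we show (Theorems \ref{thmY}, \ref{thmclosure})
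\begin{uthm}
The closure of $\V(E)$ is the birational image of an integral local complete intersection, which parametrizes flags of subsheaves of $N$ with prescribed degrees and orders of vanishing.
\end{uthm}
\noindent This yields a Giambelli formula for every cell and a formula for all structure constants (Theorems \ref{thmG}, \ref{thmLR}). It also yields a counterexample to the chain conjecture of Iarrobino and Yam\'eogo (Theorem \ref{thmchain}). For longer $T$ the problem remains open, and we exhibit an obstacle. Up to a factor of affine space, every Mirkovi\'c--Vilonen cycle for a tensor power of the standard representation of $GL_r$, and every component of a Springer fibre of type A, is an open subset of the closure of a cell (Theorem \ref{thmMV}, Corollary \ref{corMV}).
\end{abstract}

\section{Introduction}

Let $R=\CC[x,y]$, let $M=(x,y)$, and let $p\in\PP^1$ be the point $x=0$. The \emph{order} of a nonzero form will mean its order of vanishing at $p$. The graded ideals $I$ of finite colength for which $R/I$ has Hilbert function $T=(t_0,t_1,\ldots)$ form a smooth projective variety $\GT$ \cite{I}. For a monomial ideal $E\in\GT$, the cell $\V(E)$ consists of those $I$ such that in each degree $i$ the same orders occur in $I_i$ as in $E_i$. These are the Bia{\l}ynicki-Birula cells for the action of $\CC^*$ that scales $x$, so the classes of their closures form a basis of $H^*(\GT)$ \cite{G,Y,IY}. When $I$ can vary in one degree only, $\GT$ is a Grassmannian and these are the Schubert classes.

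A.~Iarrobino and J.~Yam\'eogo posed the problem of finding the integers $\alpha(E,F:H)$ in
\begin{equation}\label{eproblem}
[\overline{\V(E)}]\cdot[\overline{\V(F)}]=\sum_H\alpha(E,F:H)\,[\overline{\V(H)}]
\end{equation}
\cite[\S4.2]{IY}. These integers govern the number of ideals having prescribed ramification at several points, when the conditions meet properly. Apart from Grassmannians and products, the cases they list as known are $T=(1,2,3,2,1)$ and $T=(1,2,\ldots,\mu,\ldots,\mu,1)$. A.~King and C.~Walter showed that tautological classes generate the ring \cite{KW}, and L.~Evain described the equivariant ring by congruences \cite{Ev2}. Neither result identifies the classes of the cells.

The difficulty is that the closures themselves have not been understood. Yam\'eogo found that they need not be unions of cells, and that they are not cut out by the Schubert conditions on the spaces $I_i$ \cite{Y,Ev1}. Evain gave necessary conditions for a closure to meet a cell \cite{Ev1}; see also \cite{HM}.

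We determine the closures and their classes whenever $I$ varies in two consecutive degrees, that is, for
\begin{equation}\label{eT}
T=(1,2,\ldots,j-1,t_{j-1},t_j,0).
\end{equation}
Here $\GT$ is a Grassmannian of subrepresentations of a representation of the Kronecker quiver, as in \cite{CE}. An ideal $I$ determines a vector bundle $N$ on $\PP^1$ of rank $r=1+t_{j-1}-t_j$, with a map $\varphi:N\to\OO(j)$. A monomial ideal $E$ determines integers $\alpha_s,n_s$ for $1\le s\le r$ (Definition \ref{defstrings}). We show (Theorems \ref{thmY}, \ref{thmclosure})

\begin{uthm}
Let $T$ satisfy \eqref{eT}. An ideal lies in $\overline{\V(E)}$ if and only if there are subsheaves $N_1\subset\cdots\subset N_r=N$ such that $N_s$ has rank $s$ and degree $\alpha_1+\cdots+\alpha_s$, and $\varphi|_{N_s}$ vanishes to order at least $n_s$ at $p$. The scheme of all such flags is an integral local complete intersection, and it maps birationally onto $\overline{\V(E)}$.
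\end{uthm}

\noindent From this we obtain (Theorems \ref{thmG}, \ref{thmLR})

\begin{uthm}
Let $T$ satisfy \eqref{eT}. The class of $\overline{\V(E)}$ is the explicit polynomial \eqref{eG} in the Chern classes of the two tautological bundles. The integers $\alpha(E,F:H)$ are given by \eqref{eLR}.
\end{uthm}

\noindent Signs in such a rule are unavoidable, since some structure constants are negative (Example \ref{ex12321}).

The chain conjecture \cite[\S3.6]{IY} asserts that when a cell lies in the closure of another, the two are joined by a chain of such containments of codimension one. We show (Theorem \ref{thmchain})

\begin{uthm}
The chain conjecture is false for $T=(1,2,3,4,5,3,2)$.
\end{uthm}

We do not solve \eqref{eproblem} for arbitrary $T$. Our last result indicates what a solution would involve (Theorem \ref{thmMV}, Corollary \ref{corMV}).

\begin{uthm}
Let $X$ be a Mirkovi\'c--Vilonen cycle for $(\CC^r)^{\otimes k}$, or a component of a Springer fibre of type A. For some $T$ and $E$, the variety $\overline{\V(E)}$ has an open subset that is the product of $X$ and an affine space. The equivariant classes of the closures of cells determine the equivariant multiplicities of all these Mirkovi\'c--Vilonen cycles.
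\end{uthm}

\noindent We know of no closed formula for these multiplicities; see \cite{BKK}.

The model for our construction is the Kempf--Laksov resolution of a Schubert variety \cite{KL}, which is the case $I_{j-1}=0$. We replace flags of subspaces by G.~Laumon's flags of subsheaves \cite{La}, and we embed these in flag bundles by the method of S.~A.~Str{\o}mme \cite{St}. H.~Larson used subsheaves in a related way to compute the classes of splitting loci \cite{Lar}. The main point here is that imposing the vanishing conditions at $p$ creates no extra component. This rests on the estimate with which A.~Kuznetsov proved that Laumon's resolution is small \cite{Ku}, and the estimate is exactly strong enough.

The paper is arranged as follows. Section \ref{sec2} translates ideals into vector bundles. Section \ref{sec3} describes the closures. Section \ref{sec4} treats the homology ring and the chain conjecture. Section \ref{sec5}, which is independent of the others, concerns longer Hilbert functions.

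\section{Ideals in two degrees, and vector bundles on $\PP^1$}\label{sec2}

In Section \ref{sec2A} we identify $\GT$ with a moduli space of bundles equipped with a map to $\OO(j)$. In Section \ref{sec2B} we index its cells. Until the end of Section \ref{sec4} we assume \eqref{eT}, and we set
\[
a=\dim I_{j-1}=j-t_{j-1},\qquad a+r=\dim I_j=j+1-t_j .
\]
Thus $\GT$ parametrizes pairs $U\subset R_{j-1}$, $W\subset R_j$ of dimensions $a$, $a+r$ with $R_1U\subset W$. We write $\mathcal U,\mathcal W$ for the tautological bundles.

\subsection{The bundle of an ideal}\label{sec2A}

Consider vector spaces $A,B$ with two linear maps $x,y:A\to B$ such that every nonzero linear combination of the maps is injective. Let
\[
N(A,B)=\operatorname{coker}\big(A\otimes\OO(-1)\to B\otimes\OO\big),
\]
where the map at $q\in\PP^1$ is the linear form vanishing at $q$. This is a globally generated bundle of rank $\dim B-\dim A$ and degree $\dim A$. The functor $(A,B)\mapsto N(A,B)$ is an equivalence onto the category of globally generated bundles, with inverse
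\begin{equation}\label{eequiv}
N\longmapsto\big(H^0(N(-1)),\,H^0(N)\big),
\end{equation}
and the same holds in families \cite[\S1]{St}. The pair $(R_{j-1},R_j)$ corresponds to $\OO(j)$.

\begin{lemma}\label{lemmoduli}
The variety $\GT$ is the moduli space of pairs $(N,\varphi)$, where $N$ is a globally generated bundle of rank $r$ and degree $a$, and $\varphi:N\to\OO(j)$ is injective on global sections. Its dimension is $r(j+1)-a-r^2$. Every subsheaf of such an $N$ has degree at most $a$.
\end{lemma}

\begin{proof}
Apply the equivalence to the inclusion $(U,W)\subset(R_{j-1},R_j)$. Conversely, if $\varphi$ is injective on $H^0(N)$, then it is injective on $H^0(N(-1))$.

A quotient of $N$ is globally generated, so it has nonnegative degree. This gives the last assertion. In particular the summands of $N$ have degree at most $a\le j$, so $\mathrm{Ext}^1(N,\OO(j))=0$. The moduli space is therefore smooth of dimension $\chi(N,\OO(j))-\chi(N,N)=r(j+1)-a-r^2$.
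\end{proof}

\subsection{The strings of a monomial ideal}\label{sec2B}

\begin{definition}[Strings]\label{defstrings}
Let $E\in\GT$ be a monomial ideal. In the set of orders occurring in $E_j$, join $e$ to $e+1$ whenever $e$ occurs in $E_{j-1}$. The set breaks into $r$ intervals $[n_s,n_s+\alpha_s]$, the \emph{strings} of $E$, which we number so that $n_1>\cdots>n_r$. We put $d_s=\alpha_1+\cdots+\alpha_s$.
\end{definition}

The orders in $E_{j-1}$ form the intervals $[n_s,n_s+\alpha_s-1]$. Monomial ideals correspond bijectively to the pairs $(\alpha,n)$ of sequences of nonnegative integers satisfying
\begin{equation}\label{eadm}
\textstyle\sum_s\alpha_s=a,\qquad n_{s+1}+\alpha_{s+1}<n_s,\qquad n_1+\alpha_1\le j .
\end{equation}
For $I\in\V(E)$ we have
\begin{equation}\label{edims}
\dim I_{j-1}\cap(x^{n_s})=d_s,\qquad \dim I_j\cap(x^{n_s})=d_s+s .
\end{equation}
For any two sequences $\alpha,n$ of $r$ integers we define
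\begin{equation}\label{eD}
D(\alpha,n)=\sum_s(j-n_s-\alpha_s+1)-\sum_{s\le t}(\alpha_s-\alpha_t+1).
\end{equation}
When $\sum\alpha_s=a$, we have $\sum_{s<t}(\alpha_s-\alpha_t)=2\sum_{s<r}d_s-(r-1)a$. Hence
\begin{equation}\label{eDlin}
D(\alpha,n)=\text{const}-\sum_sn_s-2\sum_{s<r}d_s ,
\end{equation}
where the constant depends only on $T$.

\section{The closure of the cell $\V(E)$}\label{sec3}

In Section \ref{sec3A} we construct a projective scheme $Y(\alpha,n)$ of flags of subsheaves and bound its dimension from below. In Section \ref{sec3B} we bound the dimension of its boundary from above, and conclude that it is integral. In Section \ref{sec3C} we identify its image in $\GT$.

\subsection{Flags of subsheaves}\label{sec3A}

\begin{definition}\label{defY}
Let $\alpha_1,\ldots,\alpha_r\ge0$ have sum $a$, and let $n_1\ge\cdots\ge n_r\ge0$. Put $n_{r+1}=0$. A point of $Y(\alpha,n)$ is a point $(N,\varphi)$ of $\GT$ together with subsheaves $N_1\subset\cdots\subset N_r=N$ such that
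\[
\operatorname{rank}N_s=s,\qquad\deg N_s=d_s,\qquad\varphi(N_s)\subset x^{n_s}\OO(j-n_s).
\]
In a family over $S$, the $N_s$ are vector bundles on $S\times\PP^1$, and the maps between them restrict to injections of sheaves over each point of $S$. We denote by $\pi$ the projection to $\GT$.
\end{definition}

We do not require the $N_s$ to be subbundles, and for the moment we do not require \eqref{eadm}.

Fix an integer $m\ge a$. Let $\mathcal A,\mathcal B$ be the vector bundles on $\GT$ with fibres $H^0(N(m-1))$ and $H^0(N(m))$. The resolution defining $N$ gives, in the Grothendieck group,
\begin{equation}\label{eAB}
[\mathcal A]=m[\mathcal W]-(m-1)[\mathcal U],\qquad[\mathcal B]=(m+1)[\mathcal W]-m[\mathcal U].
\end{equation}
Let $\Fl\to\GT$ be the bundle of pairs of flags $A_1\subset\cdots\subset A_r=\mathcal A$ and $B_1\subset\cdots\subset B_r=\mathcal B$ with
\[
\operatorname{rank}A_s=d_s+sm,\qquad\operatorname{rank}B_s=d_s+s(m+1).
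\]

\begin{lemma}\label{lemembed}
The scheme $Y(\alpha,0)$ is the closed subscheme of $\Fl$ defined by the conditions $xA_s\subset B_s$ and $yA_s\subset B_s$ for all $s$.
\end{lemma}

\begin{proof}
Given a point of that subscheme, put $N_s=N(A_s,B_s)(-m)$. It has rank $s$ and degree $d_s$. Let $K$ be the kernel of $N_s(m)\to N(m)$, and let $\kappa$ be its rank. Since $B_s\to\mathcal B$ is injective, $H^0(K)=0$, so $\deg K\le-\kappa$. By Lemma \ref{lemmoduli} the image has degree at most $a+(s-\kappa)m$. Thus
\[
d_s+sm\le a+(s-\kappa)m-\kappa ,
\]
so $\kappa(m+1)\le a\le m$, and $\kappa=0$.

Conversely, let $N_s=\bigoplus\OO(k_i)$ be a subsheaf of $N$ of rank $s$ and degree $d_s$. Any $s-1$ of the $k_i$ have sum at most $a$, so each $k_i\ge d_s-a\ge-m$. Hence $N_s(m)$ is globally generated, and \eqref{eequiv} applied to $N_s(m)$ gives subspaces $A_s,B_s$ of the required dimensions. The two constructions are mutually inverse and commute with base change.
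\end{proof}

Thus $Y(\alpha,0)$ is the zero scheme of a section of $\mathcal F\oplus\mathcal F$, where $\mathcal F$ is the quotient of $\Hom(\mathcal A,\mathcal B)$ by the maps that respect the flags. The bundle $\mathcal F$ has a filtration with quotients
\[
\Hom(A_s/A_{s-1},B_t/B_{t-1}),\qquad s<t .
\]
Writing $u=\alpha_s+m$ and $v=\alpha_t+m$, we have $uv+(u+1)(v+1)-2u(v+1)=\alpha_t-\alpha_s+1$. Therefore
\[
\dim\Fl-2\operatorname{rank}\mathcal F=\dim\GT+\sum_{s<t}(\alpha_t-\alpha_s+1)=D(\alpha,0).
\]

We now impose the conditions at $p$ one at a time. Let $Y_t=Y(\alpha,n^{(t)})$, where $n^{(t)}_s=n_{\max(s,t)}$. Then
\[
Y(\alpha,n)=Y_1\subset Y_2\subset\cdots\subset Y_{r+1}=Y(\alpha,0).
\]
On $Y_{t+1}$ the map $\varphi$ takes $N_t$ into $x^{n_{t+1}}\OO(j-n_{t+1})$. So $Y_t$ is the zero scheme of a section of the bundle $\mathcal E_t$ on $Y_{t+1}$ with fibre
\begin{equation}\label{eEt}
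\Hom\big(N_t,\;x^{n_{t+1}}\OO(j-n_{t+1})/x^{n_t}\OO(j-n_t)\big).
\end{equation}
This is a vector bundle of rank $t(n_t-n_{t+1})$, because $N_t$ is locally free. These ranks add up to $\sum n_s$. We conclude that
\begin{equation}\label{elower}
Y(\alpha,n)\text{ is locally defined in $\Fl$ by }\dim\Fl-D(\alpha,n)\text{ equations.}
\end{equation}

\subsection{The dimension of the boundary}\label{sec3B}

Let $\beta_1,\ldots,\beta_r$ be integers with sum $a$ and $\beta_1\ge0$, and let $\nu_1\ge\cdots\ge\nu_r\ge0$. Let $Y^\circ(\beta,\nu)$ parametrize the points of $\GT$ together with flags of \emph{subbundles} $M_1\subset\cdots\subset M_r=N$ such that $M_s/M_{s-1}$ is a line bundle of degree $\beta_s$ and $\varphi(M_s)\subset x^{\nu_s}\OO(j-\nu_s)$. Some of the $\beta_s$ with $s>1$ may be negative.

\begin{lemma}\label{lemsat}
If $Y^\circ(\beta,\nu)$ is nonempty, then it is smooth and irreducible of dimension $D(\beta,\nu)$.
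\end{lemma}

\begin{proof}
Since $\beta_1\ge0$, the bundle $M_1$ has a nonzero section. As $\varphi$ is injective on sections, $\varphi|_{M_1}\ne0$.

Let $\mathcal X_s$ be the stack of flags of bundles $M_1\subset\cdots\subset M_s$ of the given type, with a map $\varphi:M_s\to\OO(j)$ that satisfies the first $s$ vanishing conditions and is nonzero on $M_1$. By Lemma \ref{lemmoduli}, $Y^\circ(\beta,\nu)$ is open in $\mathcal X_r$. The stack $\mathcal X_1$ is a projective space of dimension $j-\nu_1-\beta_1$.

To pass from $\mathcal X_{s-1}$ to $\mathcal X_s$ we choose a line bundle $L$ of degree $\beta_s$, an extension $M_s$ of $L$ by $M_{s-1}$, and an extension of $\varphi$ to $M_s$ with values in $x^{\nu_s}\OO(j-\nu_s)$. Consider the complex in degrees $0$ and $1$
\[
C=L^\vee\otimes\big[\,M_{s-1}\xrightarrow{\ \varphi\ }x^{\nu_s}\OO(j-\nu_s)\,\big].
\]
For given $L$, the last two choices are classified by $\mathbb H^1(C)$, and their automorphisms are $\mathbb H^0(C)$. The differential of $C$ is nonzero, so its cokernel is a torsion sheaf, and $\mathbb H^2(C)=0$. Hence $\mathcal X_s$ is a vector bundle stack over $\mathcal X_{s-1}\times B\mathbb G_m$, of relative dimension
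\[
-\chi(C)=(j-\nu_s-\beta_s+1)-\sum_{u<s}(\beta_u-\beta_s+1).
\]
So each $\mathcal X_s$ is smooth and irreducible. Adding these dimensions, and subtracting one for each factor $B\mathbb G_m$, we obtain \eqref{eD}.
\end{proof}

The next lemma is Kuznetsov's \cite[\S2]{Ku}. We include the short count. We write $|\gamma|$ for the sum of a sequence $\gamma$.

\begin{lemma}\label{lemKuz}
Fix a complete flag of subbundles $M_1\subset\cdots\subset M_r$, a point $q$, and a nonzero sequence $\gamma=(\gamma_1,\ldots,\gamma_{r-1})$ of nonnegative integers. Consider the flags of subsheaves $N_1\subset\cdots\subset N_r=M_r$ such that $N_s\subset M_s$ and $M_s/N_s$ is supported at $q$ with length $\gamma_s$. They form a variety of dimension at most $|\gamma|-1$.
\end{lemma}

\begin{proof}
Work over the local ring at $q$, with parameter $z$, and choose the $N_s$ in descending order. Given $N_{s+1}$, take a basis $f_1,\ldots,f_s$ of $M_s\cap N_{s+1}$ adapted to the flag $M_\bullet\cap N_{s+1}$. Then $N_s$ has a unique basis
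\[
z^{\kappa_{su}}f_u+\sum_{v<u}P_{uv}(z)f_v\quad(1\le u\le s),\qquad\deg P_{uv}<\kappa_{sv}.
\]
For fixed exponents, the total number of parameters is $\sum_{u\le s}(s-u)\kappa_{su}$. The image of $N_s\cap M_u$ in $M_u/M_{u-1}$ has colength $\sum_{s'\ge s}\kappa_{s'u}$. Therefore $|\gamma|=\sum_{u\le s}(s-u+1)\kappa_{su}$. The number of parameters is thus $|\gamma|-\sum\kappa_{su}\le|\gamma|-1$.
\end{proof}

\begin{theorem}\label{thmY}
If $Y(\alpha,n)$ is nonempty, then it is an integral local complete intersection of dimension $D(\alpha,n)$.
\end{theorem}

\begin{proof}
Write $D=D(\alpha,n)$. The flags of subbundles form the open subscheme $Y^\circ(\alpha,n)$. We claim that its complement has dimension less than $D$.

Take a point of the complement, and let $M_s$ be the saturation of $N_s$ in $N$. Let $\gamma'_s$ be the length of $M_s/N_s$ at $p$, and let $\gamma''_s$ be its length away from $p$. Then $\gamma'_r=\gamma''_r=0$, and $\gamma'+\gamma''\neq0$. Put $\beta_s=\deg M_s/M_{s-1}$, so that $\beta_1\ge\alpha_1\ge0$ and $\varphi|_{M_1}\neq0$. Let $\nu_s$ be the order of vanishing of $\varphi|_{M_s}$ at $p$. The $\nu_s$ weakly decrease. Near $p$ we have $x^{\gamma'_s}M_s\subset N_s$, whence
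\[
\nu_s\ge n_s-\gamma'_s .
\]
Only finitely many triples $(\gamma',\gamma'',\nu)$ occur. Fix one.

The saturated flag is a point of $Y^\circ(\beta,\nu)$, and $\deg M_s=d_s+\gamma'_s+\gamma''_s$. By Lemma \ref{lemsat} and \eqref{eDlin}, it varies in a family of dimension at most
\[
D-2|\gamma'|-2|\gamma''|-\sum_s(\nu_s-n_s)\;\le\;D-|\gamma'|-2|\gamma''| .
\]
Now fix the saturated flag. By Lemma \ref{lemKuz}, the choice of the $N_s$ away from $p$ involves at most $|\gamma''|$ parameters, since each point of the support adds one parameter for its position and loses at least one in the lemma. The choice at $p$ involves at most $|\gamma'|-1$ parameters if $\gamma'\ne0$, and none otherwise. The total is at most $D-|\gamma''|-1$ if $\gamma'\neq0$, and at most $D-|\gamma''|$ if $\gamma'=0$. In both cases it is less than $D$. This proves the claim.

By \eqref{elower} every component of $Y(\alpha,n)$ has dimension at least $D$. So $Y^\circ(\alpha,n)$ is dense, and by Lemma \ref{lemsat} the scheme $Y(\alpha,n)$ is irreducible of dimension $D$ and generically smooth. By \eqref{elower} again it is a local complete intersection. It is thus Cohen--Macaulay, and hence reduced.
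\end{proof}

\subsection{The map to $\GT$}\label{sec3C}

\begin{theorem}\label{thmclosure}
Let $E$ have strings $(\alpha,n)$. Then $\pi$ maps $Y(\alpha,n)$ onto $\overline{\V(E)}$, and it is an isomorphism over $\V(E)$. In particular $\dim\V(E)=D(\alpha,n)$.
\end{theorem}

\begin{proof}
Write $Y=Y(\alpha,n)$. Let $I=(U,W)\in\V(E)$, and put $U_s=U\cap(x^{n_s})$ and $W_s=W\cap(x^{n_s})$. By \eqref{edims} the bundle $N_s=N(U_s,W_s)$ has rank $s$ and degree $d_s$. At the point $y=0$, the map $N_s\to N$ is $W_s/yU_s\to W/yU$. This is injective, because multiplication by $y$ preserves orders. So $N_s$ is a subsheaf of $N$. It is generated by $W_s$, so it satisfies the vanishing condition. Hence $\V(E)\subset\pi(Y)$.

For any point of $Y$, lying over an ideal $I$, the map $\varphi$ gives inclusions
\begin{equation}\label{eincl}
H^0(N_s(-1))\subset I_{j-1}\cap(x^{n_s}),\qquad H^0(N_s)\subset I_j\cap(x^{n_s}).
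\end{equation}
By Riemann--Roch the spaces on the left have dimensions at least $d_s$ and $d_s+s$. The dimension of $I_i\cap(x^e)$ falls by zero or one when $e$ increases by one. It follows that
\begin{equation}\label{eschub}
\dim I_i\cap(x^e)\ge\dim E_i\cap(x^e)\qquad\text{for all }i,e .
\end{equation}
The cell $\V(E)$ is the locus where equality holds throughout, so it is open in $\pi(Y)$. As $Y$ is projective and irreducible, $\pi(Y)=\overline{\V(E)}$.

Finally, let $I\in\V(E)$ and consider a family of flags in the fibre $\pi^{-1}(I)$, over a scheme $S$. At each point of $S$ the inclusions \eqref{eincl} are equalities, and $H^1(N_s(-1))=0$. The direct images of $N_s(-1)$ and $N_s$ are then subbundles of $U_s\otimes\OO_S$ and $W_s\otimes\OO_S$ of full rank. By \eqref{eequiv} the family is the constant one constructed above. So the fibre is a reduced point. A proper map whose fibres are reduced points is a closed immersion, and $\V(E)$ is reduced, so $\pi$ is an isomorphism over $\V(E)$.
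\end{proof}

\begin{corollary}\label{corr2}
Suppose $r=2$ and $\alpha_1\ge1$. Then $I\in\overline{\V(E)}$ if and only if $I_j\subset(x^{n_2})$ and there is a nonzero form $g\in R_{j-\alpha_1}$, divisible by $x^{n_1}$, with $gR_{\alpha_1-1}\subset I_{j-1}$.
\end{corollary}

\begin{proof}
By \eqref{eequiv}, composition with $\varphi$ identifies $\Hom(\OO(\alpha_1),N)$ with the space of forms $g\in R_{j-\alpha_1}$ such that $gR_{\alpha_1-1}\subset I_{j-1}$.
\end{proof}

\begin{example}\label{exYam}
{\rm Let $T=(1,2,3,2,1)$ and $C=(x^5,x^2y,xy^2,y^4)$, so that $\alpha=(2,0)$ and $n=(1,0)$. The ideal $F=(y^5,xy^2,x^3)$ satisfies the Schubert conditions \eqref{eschub} for $C$. But $F_3=\langle xy^2,x^3\rangle$ has no quadratic common factor, so $F\notin\overline{\V(C)}$. This is Yam\'eogo's example, recalled in \cite[\S2]{Ev1}.}
\end{example}

\section{The homology ring of $\GT$ and the incidence of cells}\label{sec4}

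In Section \ref{sec4A} we express the class of each cell through tautological classes. In Section \ref{sec4B} we deduce the structure constants. In Section \ref{sec4C} we turn to the chain conjecture.

\subsection{A Giambelli formula}\label{sec4A}

Let $\mathbf u$ and $\mathbf v$ be the sets of Chern roots of $\mathcal A^\vee$ and $\mathcal B^\vee$. They have $a+rm$ and $a+r(m+1)$ elements, and by \eqref{eAB}
\begin{equation}\label{eroots}
\prod_{u\in\mathbf u}(1+u)=c(\mathcal W^\vee)^m\,c(\mathcal U^\vee)^{1-m},\qquad
\prod_{v\in\mathbf v}(1+v)=c(\mathcal W^\vee)^{m+1}c(\mathcal U^\vee)^{-m}.
\end{equation}
For two sets of variables $X,X'$, write $(X-X')$ for the product of all differences $\xi-\xi'$ with $\xi\in X$ and $\xi'\in X'$.

\begin{definition}\label{defP}
Let $E$ have strings $(\alpha,n)$. We put
\begin{equation}\label{eG}
P_E=\sum\ \prod_{s<t}\frac{(\mathbf u^s-\mathbf v^t)^2}{(\mathbf u^s-\mathbf u^t)(\mathbf v^s-\mathbf v^t)}\ \prod_{t=1}^r\varepsilon_t^{\,n_t-n_{t+1}} .
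\end{equation}
The sum is over all decompositions $\mathbf u=\mathbf u^1\sqcup\cdots\sqcup\mathbf u^r$ and $\mathbf v=\mathbf v^1\sqcup\cdots\sqcup\mathbf v^r$ with $\#\mathbf u^s=\alpha_s+m$ and $\#\mathbf v^s=\alpha_s+m+1$. Here $\varepsilon_t$ is the part of degree $t$ of the power series
\[
\prod_{s\le t}\Big(\prod_{v\in\mathbf v^s}(1+v)\Big/\prod_{u\in\mathbf u^s}(1+u)\Big).
\]
\end{definition}

The sum is a polynomial with integer coefficients, symmetric in $\mathbf u$ and in $\mathbf v$. Through \eqref{eroots} it is a polynomial in the Chern classes of $\mathcal U$ and $\mathcal W$. The first product in \eqref{eG} is the kernel of the Kontsevich--Soibelman shuffle product for the Kronecker quiver \cite{KS}.

\begin{theorem}\label{thmG}
For every $m\ge a$ and every monomial ideal $E\in\GT$, we have $[\overline{\V(E)}]=P_E$ in $H^*(\GT,\mathbb Z)$.
\end{theorem}

\begin{proof}
The schemes $Y_1\subset\cdots\subset Y_{r+1}$ of Section \ref{sec3A} are nonempty by Theorem \ref{thmclosure}. By Theorem \ref{thmY} each is integral, Cohen--Macaulay and of the expected dimension. So the sections of $\mathcal F\oplus\mathcal F$ and of the $\mathcal E_t$ that define them are regular, and each scheme represents the corresponding top Chern class.

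The top Chern class of $\mathcal F$ is $\prod_{s<t}(\mathbf u^s-\mathbf v^t)$, where $\mathbf u^s$ and $\mathbf v^s$ are now the roots of the duals of $A_s/A_{s-1}$ and $B_s/B_{s-1}$. By \eqref{eEt}, the bundle $\mathcal E_t$ has a filtration with $n_t-n_{t+1}$ quotients, each dual to the restriction of $N_t$ to $p$. That restriction is $B_t/xA_t$, of rank $t$. So the top Chern class of $\mathcal E_t$ is the restriction of $\varepsilon_t^{\,n_t-n_{t+1}}$. Thus in $\Fl$
\[
[Y(\alpha,n)]=\prod_{s<t}(\mathbf u^s-\mathbf v^t)^2\ \prod_t\varepsilon_t^{\,n_t-n_{t+1}} .
\]
To push forward along a flag bundle, one divides by the top Chern class of the relative tangent bundle and sums over the decompositions of the roots \cite{Br1}. Here that class is $\prod_{s<t}(\mathbf u^s-\mathbf u^t)(\mathbf v^s-\mathbf v^t)$. So the push-forward of $[Y(\alpha,n)]$ is $P_E$. By Theorem \ref{thmclosure} it is also $[\overline{\V(E)}]$.
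\end{proof}

\begin{example}\label{exsmall}
{\rm When $a=0$ we may take $m=0$. Then $\varepsilon_t=v_1\cdots v_t$, and \eqref{eG} is the Schur polynomial of the partition $(n_s-r+s)_s$. This is the classical Giambelli formula.

When $r=2$ there is a shorter expression. Represent $R\Gamma(N(-\alpha_1))$ by a map of bundles $K^0\to K^1$ on $\GT$. Its class is $(1-\alpha_1)[\mathcal W]+\alpha_1[\mathcal U]$, of rank $\alpha_2-\alpha_1+2$. Then $Y(\alpha,0)$ is the zero scheme of a section of $K^1(1)$ on the bundle of lines in $K^0$, and $\varepsilon_1=c_1(\OO(1))$. Pushing forward, we get
\begin{equation}\label{er2}
[\overline{\V(E)}]=\left[\frac{c(\mathcal W)}{c(\mathcal U)}\right]_2^{\,n_2}\cdot
\left[\frac{c(\mathcal W)^{\alpha_1-1}}{c(\mathcal U)^{\alpha_1}}\right]_{n_1-n_2+\alpha_1-\alpha_2-1},
\end{equation}
where a subscript selects the part of that degree.}
\end{example}

\subsection{The structure constants}\label{sec4B}

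Let $\xi_1,\ldots,\xi_a$ be the Chern roots of $\mathcal U^\vee$. Let $\zeta_1,\ldots,\zeta_b$ be those of $R_j/\mathcal W$, where $b=t_j$, so that $c(\mathcal W)=\prod(1+\zeta_k)^{-1}$. In $\Grass(a,R_{j-1})\times\Grass(a+r,R_j)$, the variety $\GT$ is the zero scheme of a section of $\Hom(\mathcal U,R_j/\mathcal W)^{\oplus2}$. By Lemma \ref{lemmoduli} it has the expected codimension $2ab$. So for a polynomial $f$ in the tautological classes, the degree $\langle f\rangle=\int_{\GT}f$ is the coefficient of $\prod_i\xi_i^{\,j-i}\prod_k\zeta_k^{\,j+1-k}$ in
\begin{equation}\label{eint}
f\cdot\prod_{i,k}(\xi_i+\zeta_k)^2\prod_{i<i'}(\xi_i-\xi_{i'})\prod_{k<k'}(\zeta_k-\zeta_{k'}).
\end{equation}

Let $F^\wedge$ be obtained from $F$ by exchanging $x$ and $y$. Write $F\le E$ if $\dim F_i\cap(x^e)\ge\dim E_i\cap(x^e)$ for all $i$ and $e$. For two cells of equal dimension put $g(E,F)=\langle P_EP_{F^\wedge}\rangle$.

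\begin{theorem}\label{thmLR}
Let $T$ satisfy \eqref{eT}. The structure constants \eqref{eproblem} are
\begin{equation}\label{eLR}
\alpha(E,F:H)=\sum_{H_0>H_1>\cdots>H_l=H}(-1)^l\,\langle P_EP_FP_{H_0^\wedge}\rangle\ g(H_0,H_1)\cdots g(H_{l-1},H_l).
\end{equation}
The sum is over all $l\ge0$ and all chains of monomial ideals whose cells have the same dimension as $\V(H)$.
\end{theorem}

\begin{proof}
The exchange of $x$ and $y$ belongs to the connected group $GL_2$. So $P_{K^\wedge}$ is the class of the closure of the cell $\V^-(K)$ opposite to $\V(K)$, which is defined by the powers of $y$.

Suppose $I$ lies in the closures of both $\V(H)$ and $\V^-(K)$. By semicontinuity,
\[
\dim I_i\cap(x^e)\ge\dim H_i\cap(x^e),\qquad\dim I_i\cap(y^{i+1-e})\ge\dim K_i-\dim K_i\cap(x^e).
\]
The ideals $(x^e)$ and $(y^{i+1-e})$ are complementary in degree $i$, so $K\le H$. If $K=H$, then $I_i$ is the sum of these two intersections for every $e$, and so $I=H$. At this point the two opposite Bia{\l}ynicki-Birula cells meet transversally. Hence $g(H,H)=1$, and $g(H,K)=0$ unless $K\le H$.

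Multiplying \eqref{eproblem} by $P_{K^\wedge}$ and using Theorem \ref{thmG}, we find
\[
\langle P_EP_FP_{K^\wedge}\rangle=\sum_H\alpha(E,F:H)\,g(H,K).
\]
The inverse of the unitriangular matrix $g$ is the alternating sum over chains, which gives \eqref{eLR}.
\end{proof}

\begin{example}\label{ex12321}
{\rm Let $T$ and $C$ be as in Example \ref{exYam}. Write $h=\zeta_1$, and let $\sigma_\lambda$ denote the Schubert classes of $\Grass(2,R_3)$. The ideal $C^\wedge$ has $\alpha=(0,2)$ and $n=(4,1)$. Formula \eqref{er2} gives
\[
[\overline{\V(C)}]=3\sigma_2+\sigma_{11}-2\sigma_1h+h^2,\qquad[\overline{\V(C^\wedge)}]=\sigma_2-\sigma_1h+h^2 .
\]
By \eqref{eint}, the classes $h^4,\ \sigma_1h^3,\ \sigma_2h^2,\ \sigma_{11}h^2,\ \sigma_{21}h,\ \sigma_{22}$ have degrees $1,2,1,3,2,1$. Hence
\[
[\overline{\V(C)}]\cdot[\overline{\V(C^\wedge)}]=1,\qquad[\overline{\V(C)}]^2=-1 .
\]
The second number is quoted as $+1$ in \cite[\S3.6]{IY}, but its sign can be checked directly. This $\GT$ is the blow-up of $\Grass(2,R_3)$ along the plane $\{gR_1: g\in R_2\}$, and $\overline{\V(C)}$ is the inverse image of a line in that plane.}
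\end{example}

\subsection{Does the chain conjecture hold?}\label{sec4C}

Take $T=(1,2,3,4,5,3,2)$, so that $j=6$, $a=3$ and $r=2$. We label a cell by $[\alpha_1,n_1,n_2]$. By \eqref{eD} its dimension is $11-2\alpha_1-n_1-n_2$. Let
\[
E=(y^5,x^2y^3,x^3y^2)+M^7,\qquad F=(x^2y^3,x^3y^2,x^4y,x^6)+M^7 .
\]
The cell $\V(E)=[2,2,0]$ has dimension five, and $\V(F)=[0,6,2]$ has dimension three.

\begin{theorem}\label{thmchain}
We have $\V(F)\subset\overline{\V(E)}$. No cell $\V(H)$ of dimension four satisfies both $\V(F)\subset\overline{\V(H)}$ and $\V(H)\subset\overline{\V(E)}$.
\end{theorem}

\begin{proof}
By Corollary \ref{corr2}, $I\in\overline{\V(E)}$ if and only if $x^2qR_1\subset I_5$ for some nonzero $q\in R_2$. If $I\in\V(F)$, then $I_5$ is a hyperplane in $x^2R_3$. The condition on $q$ then consists of two linear equations in three unknowns. So $\V(F)\subset\overline{\V(E)}$.

By \eqref{eadm} there are five cells of dimension four:
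\[
[3,1,0],\quad[2,3,0],\quad[1,5,0],\quad[1,4,1],\quad[0,6,1].
\]
Consider the ideal in $\V(F)$ with $I_5=x^2\langle y^3,\,xy^2,\,x^2y-x^3\rangle$ and $I_6=x^2R_4$. Up to a scalar, the only quartic $g$ with $gR_1\subset I_5$ is $x^2y^2$. It is not divisible by $x^3$. Its uniqueness shows that there is no cubic $g'$ with $g'R_2\subset I_5$. By Corollary \ref{corr2}, this ideal lies in the closure of neither $[2,3,0]$ nor $[3,1,0]$.

Each of the other three cells contains an ideal outside $\overline{\V(E)}$. In $[1,5,0]$ the space $I_5\cap(x^2)$ has dimension one. The monomial ideal in $[1,4,1]$ has $I_5\cap(x^2)=x^2\langle y^3,x^2y\rangle$. The cell $[0,6,1]$ contains the ideal with
\[
I_5=x\langle y^4-x^3y,\ xy^3-x^4,\ x^2y^2\rangle,\qquad I_6=x\langle y^5,\ xy^4-x^4y,\ x^2y^3,\ x^3y^2,\ x^5\rangle,
\]
for which $I_5\cap(x^2)=x^2\langle y^3-x^3,\,xy^2\rangle$. In none of the three cases does $I_5$ contain a space $x^2qR_1$.
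\end{proof}

\section{Longer Hilbert functions, and Mirkovi\'c--Vilonen cycles}\label{sec5}

We now drop \eqref{eT}. In Section \ref{sec5A} we embed a convolution variety of the affine Grassmannian in a suitable $\GT$, compatibly with the cells. In Section \ref{sec5B} we draw the consequences.

\subsection{Chains of lattices as ideals}\label{sec5A}

Fix $r,k\ge1$. Let $O=\CC[[z]]$ and $K=\CC((z))$. Let $\Conv$ be the smooth projective variety of chains of lattices
\[
O^r=L_0\subset L_1\subset\cdots\subset L_k\subset K^r,\qquad\dim L_t/L_{t-1}=1 .
\]
For a lattice $L$, define $h_s(L)$ by requiring that the image of $L\cap(Ke_1+\cdots+Ke_s)$ in $Ke_s$ be $z^{-h_s(L)}Oe_s$. At each step of a chain, exactly one $h_s$ increases by one.

For a word $w\in\{1,\ldots,r\}^k$, let $C_w$ be the set of chains for which $h_{w_t}$ increases at step $t$, for every $t$. It is an affine space of dimension $\sum(w_t-1)$. We call its closure in $\Conv$ a \emph{Mirkovi\'c--Vilonen cycle} for $(\CC^r)^{\otimes k}$. These cycles give the Goncharov--Shen basis of that representation \cite{GS}, \cite[\S2]{BGL}.

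Choose integers with $n_r\ge k$, $\ n_s-n_{s+1}>3k$ and $\mu\ge n_1$. Let $\Omega\subset\Grass(r,R_\mu)$ be the Schubert cell of spaces with orders $n_1,\ldots,n_r$. Each such space has a unique reduced echelon basis $f_1,\ldots,f_r$, where $f_s$ has order $n_s$.

Put $z=x/y$. For $0\le i\le2k$ and a lattice $L$ with $L_0\subset L\subset z^{-k}L_0$, let
\[
\Gamma(L,i)=\{g\in(x^{-k}R_{i+k})^r:\ y^{-i}g\in L\},\qquad\Phi(g)=\sum_sg_sf_s\in R_{\mu+i}.
\]
The space $\Gamma(L,i)$ contains $R_i^r$, with quotient $L/L_0$. Consequently $R_1\Gamma(L,i)=\Gamma(L,i+1)$.

A nonzero term $g_sf_s$ has order in $[n_s-k,n_s+2k]$, and these intervals are disjoint. So the order of $\Phi(g)$ is that of its last nonzero term. Hence $\Phi$ is injective on $(x^{-k}R_{i+k})^r$, and
\begin{equation}\label{eorders}
\text{the orders in }\Phi\Gamma(L,i)\text{ form the set }\textstyle\bigcup_s\,[\,n_s-h_s(L),\,n_s+i\,].
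\end{equation}

\begin{definition}\label{defPsi}
For $f\in\Omega$ and $L_\bullet\in\Conv$, let $I=\Psi(f,L_\bullet)$ be the ideal with
\[
I_{\mu+i}=\Phi\Gamma(L_{\lceil i/2\rceil},i)\qquad(0\le i\le2k)
\]
that is zero below degree $\mu$ and contains $M^{\mu+2k+1}$. Let $T$ be its Hilbert function.
\end{definition}

By \eqref{eorders}, $T$ does not depend on $(f,L_\bullet)$, and $\Psi(\Omega\times C_w)$ lies in a single cell, which we denote by $\V(E_w)$.

\begin{theorem}\label{thmMV}
We have $\V(E_w)=\Psi(\Omega\times C_w)$. The map $\Psi$ is an isomorphism from $\Omega\times\overline{C_w}$ onto an open subset of $\overline{\V(E_w)}$.
\end{theorem}

\begin{proof}
Let $I\in\V(E_w)$. Then $I_\mu\in\Omega$, which determines $f$ and $\Phi$. We construct the $L_t$ by induction. Suppose that $I_{\mu+2t-2}=\Phi\Gamma(L_{t-1},2t-2)$, and put $i=2t-1$. Then $I$ contains
\[
J=\Phi\Gamma(L_{t-1},i)\qquad\text{and}\qquad J'=\Phi\Gamma(L_{t-1},i+1).
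\]
By \eqref{eorders}, $I_{\mu+i}$ and $I_{\mu+i+1}$ each contain exactly one more order than $J$ and $J'$ respectively. In both cases it is
\[
o=n_{w_t}-h_{w_t}(L_{t-1})-1 .
\]

Choose $\psi\in I_{\mu+i}$ of order $o$. Then $I_{\mu+i+1}=J'\oplus\CC\,y\psi$, so $(x-\lambda y)\psi\in J'$ for some scalar $\lambda$. If $\lambda\ne0$ this form has order $o$, which does not occur in $J'$. So $x\psi=\Phi(\sigma)$ with $\sigma\in\Gamma(L_{t-1},i+1)$. Put
\[
L_t=L_{t-1}+O\cdot x^{-1}y^{-i}\sigma .
\]
Then $zL_t\subset L_{t-1}$. Also $L_t\ne L_{t-1}$, since $\Phi(\sigma/x)=\psi\notin J$. So $L_t/L_{t-1}$ has length one, and $I$ agrees with $\Phi\Gamma(L_t,\cdot)$ in degrees $\mu+i$ and $\mu+i+1$. This completes the induction. By \eqref{eorders} the resulting chain lies in $C_w$, which proves the first assertion.

Let $G'\subset\GT$ be the locally closed subvariety where $I_\mu\in\Omega$. Over $\Omega$, the map $\Phi$ embeds $(x^{-k}R_{i+k})^r$ as a subbundle of $R_{\mu+i}$. So $L_t$ is recovered from $I_{\mu+2t}$, also in families. As $\Conv$ is projective, $\Psi:\Omega\times\Conv\to G'$ is a closed immersion. Therefore
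\[
\overline{\V(E_w)}\cap G'=\Psi(\Omega\times\overline{C_w}).
\]
This set is open in $\overline{\V(E_w)}$, because $I_\mu\in\overline\Omega$ on all of $\overline{\V(E_w)}$, and $\Omega$ is open in $\overline\Omega$.
\end{proof}

\subsection{Springer fibres and equivariant multiplicities}\label{sec5B}

The torus $(\CC^*)^r\times\CC^*$ acts on $\Conv$ by scaling the $e_s$ and $z$. We use equivariant multiplicities at fixed points as in \cite{Br2}.

\begin{corollary}\label{corMV}
\begin{enumerate}
\item[i.] Let $X$ be an irreducible component of a Springer fibre of type A. Then some $\overline{\V(E)}$ has an open subset isomorphic to the product of $X$ and an affine space.
\item[ii.] The $\CC^*$-equivariant classes of the varieties $\overline{\V(E)}$, for all $T$, determine the equivariant multiplicities of every $\overline{C_w}$ at every fixed point.
\end{enumerate}
\end{corollary}

\begin{proof}
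For (i) we use the familiar relation between convolution fibres and Springer fibres. Let the nilpotent have Jordan type $\lambda=(\lambda_1\ge\cdots\ge\lambda_r)$, of size $k$, and let $L=\bigoplus_sz^{-\lambda_{r+1-s}}Oe_s$. The chains ending at $L$ form the Springer fibre of $z$ on $L/L_0$. All its components have dimension $\sum(i-1)\lambda_i$ \cite{Sp}.

Let $Z$ be the orbit of $L$ under the upper unitriangular matrices over $O$. It is an affine space of dimension $\sum_{i<i'}(\lambda_i-\lambda_{i'})$, and the orbit map has a section. So the chains ending in $Z$ form the product of $Z$ and the Springer fibre.

The functions $h_s$ are constant on $Z$. Hence $Z\times X$ lies in the union of those $C_w$ in which each letter $s$ occurs $\lambda_{r+1-s}$ times. These cells and $Z\times X$ all have dimension $\sum(r-i)\lambda_i$. So $Z\times X$ is dense in some $\overline{C_w}$. It is open there, because $Z$ is open in its closure. Now apply Theorem \ref{thmMV}.

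For (ii), note that $\Psi$ is $\CC^*$-equivariant if $\CC^*$ acts on $\Conv$ through the cocharacter $(n_1,\ldots,n_r;1)$. By Theorem \ref{thmMV}, the multiplicity of $\overline{\V(E_w)}$ at $E_v$ is the multiplicity of $\overline{C_w}$ at the fixed point of $C_v$, evaluated at this cocharacter and divided by the product of the tangent weights of $\Omega$. The latter multiplicity is a homogeneous rational function, and the permitted sequences $(n_1,\ldots,n_r)$ are Zariski dense. So these values determine it.
\end{proof}

\noindent{\bf Problem.} {\sc Is there any further obstacle?} The ideals of Definition \ref{defPsi} vary in $2k+1$ degrees, while those of Theorem \ref{thmG} vary in two. Can the class of $\overline{\V(E)}$, for arbitrary $T$, be expressed through the polynomials $P_E$ and the multiplicities of Mirkovi\'c--Vilonen cycles? The first open case is that of three consecutive degrees.

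\end{document}
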